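# Two-Symbol Generating Partitions of Chaotic Flows Based on Ordinal Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic partitions of chaotic flows are usually obtained by selecting a Poincaré section and searching numerically for boundaries on it. Li and Lan recently did this with ordinal patterns for the Rössler, Lorenz, Lü and Chen systems. We prove that, for a large class of flows, it is enough to record whether a scalar signal rises or falls between consecutive samples. On every hyperbolic set without equilibria and on the classical Lorenz attractor, for an open and dense set of observables, this binary sequence determines the orbit at every sufficiently small fixed sampling step, even under small measurement errors. It defines a generating partition of the sampled flow for every invariant measure that is ergodic at that step, so its entropy rate is exactly the Kolmogorov–Sinai entropy. A second theorem needs neither hyperbolicity nor a generic observable. For all four systems, on explicit parameter ranges containing the standard values, the entropy rate of the rises and falls of one coordinate converges to the Kolmogorov–Sinai entropy as the step tends to zero.

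**Keywords:** Symbolic dynamics; Generating partition; Poincaré map; Ordinal pattern; Kolmogorov–Sinai entropy

## 1. Introduction

Since the work of Morse and Hedlund [1], symbolic dynamics has been a basic way of replacing trajectories by sequences over a finite alphabet. The replacement is faithful when the underlying partition is generating, that is, when the sequence determines the state. The Kolmogorov–Sinai (KS) entropy can then be read from the symbols alone.

General existence theorems are available. They include Bowen's Markov sections for hyperbolic flows [2], Krieger's generator theorem [3], Rudolph's two-valued coding of ergodic flows [4], and Burguet's uniform generators [5]. These partitions are built from detailed knowledge of the system or of its measure. Practical methods either follow the geometry of tangencies [6] or optimize the uniqueness of symbol sequences [7]. The effort is justified for maps, where a misplaced threshold can seriously distort the dynamics [8].

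Ordinal patterns [9] offer partitions that require no such knowledge. Keller and Sinn [10], and Antoniouk, Keller and Maksymenko [11], recovered the KS entropy from them in the limit of infinite pattern length. At a fixed length, the generating property has been verified in special cases such as two-symbol Markov shifts [12]. For flows, ordinal patterns have been used to construct Poincaré sections [13]. Li and Lan [14] extract candidate sections from the extrema of the coordinates, screen them, and locate symbolic boundaries by Koopman analysis. Their partitions are supported by numerical evidence, without a proof that they generate or preserve entropy.

A separate line of research reconstructs states from the real-valued intervals between events [15–17]. Closest in spirit to this paper, Hirata, Stemler, Eroglu and Marwan [18] observed numerically that the placement of a section matters little once its crossing times are recorded, and compared this with a generating partition. The embedding theorems behind that observation use exact times, so they do not give a finite partition.

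In this paper, we study the ordinal pattern of length two and prove two results.

1. **Exact partition at a fixed step (Theorem 1, Corollaries 1 and 3).** For typical observables on hyperbolic sets and on the classical Lorenz attractor, the two-symbol partition is generating. Neither the pattern length nor the sampling rate tends to infinity, and no section or boundary has to be selected.
2. **No entropy loss in the limit for prescribed coordinates (Theorem 2, Corollaries 2 and 4).** For all four systems of [14], the entropy rate of the same partition converges to the KS entropy for every compactly supported ergodic measure. No hyperbolicity is assumed.

To our knowledge, both results are new. The proofs borrow polynomial perturbations from Sauer, Yorke and Casdagli [19], the compactification of flow directions at equilibria from Li, Gan and Wen [20], and unstable partitions from Ledrappier and Young [21]. Resolving the flow direction through an ergodic time-$\tau$ map is a device familiar from Rudolph's theorem.

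Section 2 defines the code and proves the general theorems. Section 3 treats the four systems, and Section 4 summarizes the results and their limits. Appendix A contains the genericity argument.

## 2. Methodology

### 2.1 Poincaré map and the rise–fall code

Let $v$ be a $C^\infty$ vector field on $\mathbb R^d$ with flow $\phi_t$, and let $\Lambda$ be a compact invariant set. In Section 2.2 we cut off $v$ far from $\Lambda$, so that the flow is complete. A point $q$ is *regular* if $v(q)\ne0$. For an observable $f$, put

$$
g=v\cdot\nabla f,\qquad g_q(t)=g(\phi_tq)=\frac{d}{dt}f(\phi_tq).
$$

The extrema of the signal lie on $\Sigma=\{g=0\}$. For coordinate observables, the candidate Poincaré sections of [14] approximate pieces of $\Sigma$. A *turning time* of $q$ is an isolated zero at which $g_q$ changes sign.

For a sampling step $\tau>0$, define

$$
\Delta_\tau(q)=f(\phi_\tau q)-f(q),\qquad
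\mathcal P_\tau=\big\{\{\Delta_\tau>0\},\{\Delta_\tau\le0\}\big\}.
$$

The *code* of $q$ is the sequence $(b_n)_{n\in\mathbb Z}$ with $b_n=1$ if $\Delta_\tau(\phi_{n\tau}q)>0$, and $b_n=-1$ otherwise. Its run lengths approximate the return times to $\Sigma$ in units of $\tau$. This is the information that a threshold partition of a return map discards.

With ties counted as falls, every longer ordinal partition refines $\mathcal P_\tau$. In particular, the four merged patterns of length three in [14] are the two-letter words of this code, apart from ties.

To allow for errors, call $b\in\{\pm1\}^{\mathbb Z}$ *$\kappa$-admissible* for $q$ if

$$
b_n\Delta_\tau(\phi_{n\tau}q)\ge-\kappa\tau\,|v(\phi_{n\tau}q)|\qquad(n\in\mathbb Z).\tag{1}
$$

The exact code is admissible. So is the code computed from measurements $f(\phi_{n\tau}q)+e_n$, provided that $|e_{n+1}-e_n|\le\kappa\tau|v(\phi_{n\tau}q)|$.

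All measures below are flow-invariant Borel probability measures. The partition $\mathcal P_\tau$ is *generating* for $\mu$ if its iterates $\phi_{-n\tau}\mathcal P_\tau$, $n\in\mathbb Z$, generate the Borel $\sigma$-algebra modulo $\mu$. Abramov's formula always gives

$$
h_\mu(\phi_\tau,\mathcal P_\tau)\le h_\mu(\phi_\tau)=\tau h_\mu(\phi_1).\tag{2}
$$

### 2.2 Ordinal-Pattern-Based Construction of Generating Partitions

A *connecting orbit* is a regular orbit that converges to an equilibrium in each time direction. We use the following conditions.

- **(H1)** $\Lambda$ contains at most countably many periodic orbits.
- **(H2)** $\Lambda$ contains finitely many equilibria, possibly none. At each of them, $Dv$ has $d$ distinct nonzero real eigenvalues.
- **(H3)** $\Lambda$ contains no connecting orbit.
- **(E)** For every $\varepsilon>0$ there is $\delta>0$ such that, if $q,q'\in\Lambda$ and $|\phi_tq-\phi_tq'|\le\delta$ for all $t$, then $q'=\phi_sq$ with $|s|\le\varepsilon$.

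The argument has three stages. Exact turning times distinguish regular points. Compactness then shows that sampled signs confine a trajectory to a thin tube. Finally, expansivity (E) and ergodicity remove the remaining ambiguity.

#### 2.2.1 Turning Times along Regular Orbits

Call two continuous functions on $\mathbb R$ *compatible* if their product is everywhere nonnegative. Compatible functions with isolated zeros change sign at the same times and in the same directions.

**Lemma 1.** *Assume (H1) and (H2), and let $f_0$ be smooth. For Lebesgue-almost every polynomial $\psi$ of degree at most $4d$, the observable $f=f_0+\psi$ has the following properties.*

*(a) The zeros of $g_q$ are isolated for every regular $q$.*

*(b) $\nabla f(e)\cdot w\ne0$ for every equilibrium $e\in\Lambda$ and every eigenvector $w$ of $Dv(e)$.*

*(c) If $q\in\Lambda$ is regular and not on a connecting orbit, then it has infinitely many turning times. Moreover, $q$ is the only regular point $q'\in\Lambda$ for which $g_{q'}$ is compatible with $g_q$.*

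This is a version of the interval embedding theorems [15–17] that permits tangential crossings and unbounded return times. We prove it in Appendix A.

#### 2.2.2 Passage near Equilibria

At an equilibrium the function $g_q$ vanishes identically, and is therefore compatible with everything. To retain information there, we normalize the velocity. Let $\widehat\Lambda$ be the closure of

$$
\{(q,v(q)/|v(q)|):q\in\Lambda\text{ regular}\}
$$

in $\Lambda\times S^{d-1}$. For $(q,u)\in\widehat\Lambda$, set

$$
G_{q,u}(t)=\nabla f(\phi_tq)\cdot D\phi_t(q)u.
$$

At a regular point, $G_{q,u}=g_q/|v(q)|$.

We call a smooth observable $f$ *resolving* if every regular $q\in\Lambda$ satisfies two conditions:

- **(R1)** $g_q$ takes a positive value.
- **(R2)** If $(q',u)\in\widehat\Lambda$ and $G_{q',u}$ is compatible with $g_q$, then $q'=q$.

**Lemma 2.** *For $f$ as in Lemma 1, (R1) and (R2) hold at every regular point that is not on a connecting orbit. In particular, $f$ is resolving under (H3).*

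*Proof.* Lemma 1(c) gives (R1), and gives (R2) when $q'$ is regular. If $q'=e$ is an equilibrium, expand $u=\sum u_iw_i$ in eigenvectors of $Dv(e)$. Then

$$
G_{e,u}(t)=\sum_i u_i\,(\nabla f(e)\cdot w_i)\,e^{\lambda_it}.
$$

By Lemma 1(b), this is a nontrivial exponential sum with distinct real exponents. It has finitely many zeros, whereas $g_q$ changes sign infinitely often. The two functions are not compatible. ∎

**Proposition 1.** *Assume (H2), and let $f$ be resolving. For every $\delta>0$ there is $\kappa>0$ with the following property. If $0<\tau\le\kappa$ and two regular points $q,q'\in\Lambda$ share a $\kappa$-admissible sequence, then $|\phi_tq-\phi_tq'|<\delta$ for all $t$.*

*Proof.* Choose $0<\eta<\delta/2$ so small that distinct equilibria in $\Lambda$ are more than $3\eta$ apart, and no regular orbit stays in one of the open balls $B(e,\eta)$ for all time. This is possible because the equilibria are hyperbolic. Let $K$ be the compact set obtained by removing these balls from $\Lambda$.

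We claim that, for small $\kappa$,

$$
|\phi_tq-\phi_tq'|<\eta\quad\text{whenever }\phi_tq\in K\text{ or }\phi_tq'\in K.\tag{3}
$$

Suppose not. After translating time and exchanging the points if necessary, we obtain $\tau_k\le\kappa_k\to0$, points $q_k\in K$, and regular points $q_k'$ with $|q_k-q_k'|\ge\eta$. The two points satisfy (1) with common signs on some translate of the grid $\tau_k\mathbb Z$. Passing to a subsequence, assume that

$$
q_k\to q\in K,\qquad \big(q_k',v(q_k')/|v(q_k')|\big)\to(q',u)\in\widehat\Lambda.
$$

Fix $t$, and choose grid times $t_k\to t$. The identity $v(\phi_sq_k')=D\phi_s(q_k')v(q_k')$ gives

$$
\frac{\Delta_{\tau_k}(\phi_{t_k}q_k')}{\tau_k|v(q_k')|}
=\frac1{\tau_k}\int_{t_k}^{t_k+\tau_k}
\nabla f(\phi_sq_k')\cdot D\phi_s(q_k')\frac{v(q_k')}{|v(q_k')|}\,ds
\longrightarrow G_{q',u}(t).
$$

Under the same normalization, the tolerance in (1) is at most $\kappa_k\|D\phi_{t_k}(q_k')\|$, which tends to zero. Likewise, $\Delta_{\tau_k}(\phi_{t_k}q_k)/\tau_k\to g_q(t)$.

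Along a further subsequence the common sign at $t_k$ is constant, so $g_q(t)G_{q',u}(t)\ge0$. Since $t$ was arbitrary, (R2) gives $q'=q$. This contradicts $|q-q'|\ge\eta$ and proves (3).

Now consider a maximal time interval on which neither trajectory lies in $K$. Each remains in a single ball, say $B(e,\eta)$ and $B(e',\eta)$. The interval has a finite endpoint, where (3) implies $|e-e'|<3\eta$. Thus $e=e'$, and the distance throughout the interval is less than $2\eta<\delta$. ∎

Proposition 1 does not use expansivity. Under (H1)–(H3), a typical rise–fall code therefore fixes the whole trajectory to any prescribed accuracy, even on a non-hyperbolic set.

#### 2.2.3 The Generating Partition

**Theorem 1.** *Assume (H2) and (E), and let $f$ be resolving. There are $\tau_0,\kappa>0$ such that the following statements hold for every $0<\tau\le\tau_0$, and for every $C^1$ observable $\tilde f$ with $|\nabla\tilde f-\nabla f|\le\kappa/2$ on $\Lambda$.*

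*(a) Two regular points of $\Lambda$ that share a $\kappa$-admissible sequence lie on the same orbit.*

*(b) Let $\mu$ be a measure on $\Lambda$ that is ergodic under $\phi_\tau$ and is not a point mass. Then $\mu$-almost every point is the only point of $\Lambda$ with its code. Consequently, $\mathcal P_\tau$ is generating and*

$$
h_\mu(\phi_\tau,\mathcal P_\tau)=\tau\,h_\mu(\phi_1).
$$

For a weakly mixing measure, part (b) applies at every $\tau\le\tau_0$. For any measure that is ergodic under the flow, at most countably many steps are excluded [22].

*Proof.* As in Proposition 1, some compact set of regular points meets every regular orbit of $\Lambda$. By (R1) and compactness, there are $\varepsilon,c>0$ such that every regular orbit contains a time interval of length $3\varepsilon$ on which $g\ge c$.

Take $\delta$ from (E) for this $\varepsilon$. Choose $\kappa$ so that Proposition 1 holds with $2\kappa$ in place of $\kappa$, and so that $\kappa\max_\Lambda|v|<c$. Finally, choose $\tau_0\le\min(\kappa,\varepsilon)$ such that $\|D\phi_s\|\le2$ on $\Lambda$ for $0\le s\le\tau_0$.

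*Part (a).* The increments of $\tilde f$ and $f$ at $q$ differ by at most $\kappa\tau|v(q)|$. A $\kappa$-admissible sequence for $\tilde f$ is therefore $2\kappa$-admissible for $f$. Proposition 1 and (E) show that two regular points sharing such a sequence satisfy

$$
q'=\phi_sq,\qquad |s|\le\varepsilon.\tag{4}
$$

*Part (b).* Let $\Delta$ denote the increment of $\tilde f$. The function $v\cdot\nabla\tilde f$ is positive on the intervals chosen above. Hence every regular orbit contains a time interval of length $2\varepsilon$ on which $\Delta>0$.

The equilibria have measure zero, so Fubini's theorem gives $\mu(\Delta>0)>0$. Since $\int\Delta\,d\mu=0$, also $\mu(\Delta<0)>0$. In particular, almost every code contains the symbol $1$ and differs from the code of any equilibrium. It remains to exclude $s\ne0$ in (4).

For each open interval $J$ with rational endpoints, define the Borel set

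$$
E_J=\{q:\Delta(q)>0,\ \Delta(\phi_{s'}q)\le0\text{ for all }s'\in J\}.
$$

Fix $s$ with $0<|s|\le\varepsilon$. We show that $\mu(E_J)>0$ for some $J\ni s$.

For almost every $q$, the function $t\mapsto\Delta(\phi_tq)$ is negative at arbitrarily large positive and negative times. The open set $U=\{t:\Delta(\phi_tq)>0\}$ contains an interval longer than $|s|$. If $U+s\subset\overline U$, then $\overline U+s\subset\overline U$, so $\overline U$ contains a half-line. This is impossible.

Hence some $t\in U$ has $t+s\notin\overline U$. The orbit then spends an interval of time in one of the sets $E_J$ with $J\ni s$. Fubini's theorem shows that the countable union of these sets has positive measure, as required.

By ergodicity of $\phi_\tau$, almost every $q$ visits every $E_J$ of positive measure at some time $n\tau$. This full-measure set of points does not depend on $s$. At a visit to $E_J$ with $J\ni s$, the symbol of $q$ is $1$ and that of $\phi_sq$ is $-1$. Thus $s=0$.

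The coding map is Borel and injective on a Borel set of full measure, so it generates the Borel $\sigma$-algebra modulo $\mu$. The entropy identity follows from the Kolmogorov–Sinai theorem. ∎

**Corollary 1.** *Let $\Lambda$ be a compact hyperbolic set without equilibria, or a singular-hyperbolic attractor of a three-dimensional flow without connecting orbits. For every smooth $f_0$, Theorem 1 applies to $f_0+\psi$ for almost every polynomial $\psi$ of degree at most $4d$. Its conclusions hold on a $C^1$-open and dense set of observables.*

*Proof.* In both cases the periodic orbits are hyperbolic, hence countable in number. Hyperbolic sets without equilibria satisfy (E) [23].

Singular-hyperbolic attractors are expansive in Komuro's sense [24, Theorem A]. Taking the identity reparametrization in that definition gives (E). Their equilibria have real eigenvalues $\lambda_{ss}<\lambda_s<0<\lambda_u$ [25], which gives (H2).

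Now apply Lemma 2 and Theorem 1. Density follows because smooth functions are $C^1$-dense and $\psi$ can be arbitrarily small. ∎

### 2.3 Entropy of a Prescribed Observable

We now drop both expansivity and the perturbation of the observable. In dimension three, one condition on the Poincaré section replaces them.

**Theorem 2.** *Let $v$ and $f$ be real-analytic on an open set $\Omega\subset\mathbb R^3$, in which all forward orbits exist and remain for all time. Suppose that $\Sigma=\{g=0\}$ is connected, that $\nabla g\ne0$ on $\Sigma$, and that*

$$
\phi_r(\Sigma)\not\subset\Sigma\qquad\text{for every }r>0.\tag{N}
$$

*Then every ergodic measure with compact support in $\Omega$ satisfies*

$$
\lim_{\tau\to0}\frac{h_\mu(\phi_\tau,\mathcal P_\tau)}{\tau}=h_\mu(\phi_1).\tag{5}
$$

By (2), we may assume that $h_\mu(\phi_1)>0$. Fix $t_0>0$ such that $T=\phi_{t_0}$ is ergodic [22]. After cutting off $v$ away from the support of $\mu$, we may regard $T$ as a smooth diffeomorphism of a torus.

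Ruelle's inequality [26], applied to $T$ and $T^{-1}$, gives one positive and one negative Lyapunov exponent. Thus, almost everywhere,

$$
\mathbb R^3=E^s\oplus\mathbb Rv\oplus E^u,
$$

and there are immersed stable and unstable curves $W^s,W^u$ tangent to $E^s,E^u$.

We use the following result of Ledrappier and Young [21]. For an ergodic measure of a $C^2$ diffeomorphism, there is a measurable partition $\xi$ with atoms contained in unstable manifolds, such that $T^{-1}\xi$ refines $\xi$ and

$$
H(T^{-1}\xi\mid\xi)=h_\mu(T).\tag{6}
$$

For an invariant $\sigma$-algebra $\mathcal G$, write $h_\mu(T,\mathcal G)$ for the entropy of the corresponding factor.

**Lemma 3.** *Let $\mathcal G$ be $T$-invariant, and let $R$ be a function that is $\mathcal G$-measurable modulo $\mu$. Suppose that a set $B$ of positive measure meets every set $W^u(q)\cap\{R=\mathrm{const}\}$ in at most countably many points. Then $h_\mu(T,\mathcal G)=h_\mu(T)$. The same holds with $W^s$ in place of $W^u$.*

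*Proof.* Let $\zeta$ be the measurable partition generated by $\xi$ and $\mathcal G$, with conditional measures $\mu_q^\zeta$. Put $m(q)=\mu_q^\zeta(\{q\})$. The measure $\mu_q^\zeta$ is carried by $W^u(q)\cap\{R=R(q)\}$, so $m>0$ almost everywhere on $B$.

Since $T^{-1}\zeta$ refines $\zeta$, invariance of $\mu$ gives

$$
m(q)=\mu_q^\zeta\big((T^{-1}\zeta)(q)\big)\,m(Tq).
$$

Thus $m\circ T\ge m$. Integration gives equality, and ergodicity makes $m$ a positive constant. The first factor on the right is therefore $1$, which means that

$$
H(T^{-1}\xi\mid\xi\vee\mathcal G)=H(T^{-1}\zeta\mid\zeta)=0.
$$

For a finite $\mathcal G$-measurable partition $\mathcal Q$, the chain rule and (6) give

$$
nh_\mu(T)=H(T^{-n}\xi\mid\xi)
\le H\Big(\bigvee_{k=0}^{n-1}T^{-k}\mathcal Q\Big)+nH(T^{-1}\xi\mid\xi\vee\mathcal Q).
$$

Divide by $n$ and let $n\to\infty$. Then let $\mathcal Q$ increase to $\mathcal G$. The last conditional entropy is finite by (6) and decreases to zero, which proves the claim. For stable curves, apply the argument to $T^{-1}$. ∎

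**Lemma 4.** *The following sets have $\mu$-measure zero: every $C^1$ surface; the zero set of a nonzero analytic function on a ball; and the union of the orbits through an analytic arc.*

*Proof.* Let $S$ be a surface. The set of points of $S$ where $E^u$ is transverse to $S$ meets each unstable curve countably often. If it had positive measure, Lemma 3 with trivial $\mathcal G$ would give $h_\mu(T)=0$. The same reasoning applies to $E^s$.

The set where $v$ is transverse to $S$ is visited by each orbit at countably many times, so it is null by Fubini's theorem. At almost every point of $S$, its tangent plane would therefore contain three independent directions. Hence $\mu(S)=0$.

The zero set of a nonzero analytic function is covered by the regular parts of the zero sets of the function and its partial derivatives. It therefore lies in countably many surfaces.

Finally, $v$ is tangent to a connected analytic arc either everywhere or at countably many points. The nontangent points sweep out an immersed surface. The other points lie on countably many regular orbits or are equilibria. All these sets are null. ∎

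Let $\mathcal Q_0=\{\{g>0\},\{g\le0\}\}$, and let $\mathcal F$ be generated by the partitions $\phi_{-t}\mathcal Q_0$, $t\in\mathbb R$. This is the information in the unsampled rise–fall signal.

**Lemma 5.** *We have $\displaystyle\liminf_{\tau\to0}h_\mu(\phi_\tau,\mathcal P_\tau)/\tau\ge h_\mu(T,\mathcal F)/t_0$.*

*Proof.* Lemma 4 gives $\mu(\Sigma)=0$. Since $\Delta_\tau/\tau\to g$ uniformly on the support of $\mu$,

$$
\omega(\tau):=\sup_{0\le r\le\tau}H(\phi_{-r}\mathcal Q_0\mid\mathcal P_\tau)\longrightarrow0.
$$

Fix $\mathcal Q=\bigvee_{j=1}^m\phi_{-s_j}\mathcal Q_0$. Round each time $nt_0+s_j$ down to a multiple of $\tau$. Subadditivity of conditional entropy gives

$$
H\Big(\bigvee_{n=0}^{N-1}T^{-n}\mathcal Q\Big)
\le H\Big(\bigvee_{k\in I_N}\phi_{-k\tau}\mathcal P_\tau\Big)+Nm\,\omega(\tau),
$$

where $I_N$ consists of $Nt_0/\tau+O(1)$ consecutive integers. Hence

$$
h_\mu(T,\mathcal Q)\le\frac{t_0}{\tau}h_\mu(\phi_\tau,\mathcal P_\tau)+m\,\omega(\tau).
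$$

Let $\tau\to0$, and then let $\mathcal Q$ increase to $\mathcal F$. ∎

*Proof of Theorem 2.* By (N), $v$ is not everywhere tangent to $\Sigma$. The tangency set is the zero set of the nonzero analytic function $v\cdot\nabla g$ on $\Sigma$, so it is covered by countably many analytic arcs. By Lemma 4, almost every orbit meets $\Sigma$ only transversally. It does so infinitely often, because $\int g\,d\mu=0$ and $g\ne0$ almost everywhere.

Let $O$ be the open set of points outside $\Sigma$ whose first two forward intersections with $\Sigma$ exist and are transverse. It has full measure. Denote the two intersection times by $\theta_1<\theta_2$, and put

$$
R=\theta_2-\theta_1.
$$

The function $R$ is analytic on $O$ and satisfies $dR(v)=0$. It is $\mathcal F$-measurable modulo $\mu$, since the $\theta_i$ are the times at which the sign of $g$ changes.

Suppose that $dR=0$ almost everywhere. By Lemma 4, $R$ equals a constant $r>0$ on some ball in $O$. The first intersections of the orbits from this ball fill an open piece of $\Sigma$, on which $g\circ\phi_r=0$. Analyticity and connectedness give $g\circ\phi_r=0$ on all of $\Sigma$, contrary to (N).

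Therefore $dR$ is nonzero on $E^u$, or on $E^s$, throughout some set $B$ of positive measure. Each point of $B$ is isolated in its level set of $R$ along the corresponding curve. Lemma 3 gives $h_\mu(T,\mathcal F)=h_\mu(T)$, and Lemma 5 together with (2) proves (5). ∎

## 3. Result and Discussion

We now verify the hypotheses for the four systems of [14]. Condition (N) will be checked at an equilibrium on $\Sigma$, which need not belong to the attractor. If $e\in\Sigma$ is an equilibrium, $A=Dv(e)$, and $\phi_r(\Sigma)\subset\Sigma$, then

$$
e^{rA}T_e\Sigma=T_e\Sigma.\tag{7}
$$

### 3.1 Rössler system

The equations are

$$
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).
$$

**Corollary 2.** *Let $a,b>0$ and $c>a+b$. For $f=x$ and for $f=y$, identity (5) holds for every compactly supported ergodic measure. This includes $(a,b,c)=(0.2,0.2,5.7)$.*

*Proof.* The half-space $\Omega=\{z>0\}$ is forward invariant, because $\dot z=b>0$ on its boundary. For $V=(x^2+y^2)/2+z$ we have

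$$
\dot V=ay^2+b-cz.
$$

On $\Omega$ this is at most $2aV+b$, so forward orbits exist for all time.

For a compactly supported ergodic measure, $\int\dot V\,d\mu=0$ implies $\int z\,d\mu>0$. Ergodicity and forward invariance then give $\mu(\Omega)=1$. The support is an invariant subset of $\{z\ge0\}$. It cannot meet $z=0$, since such a point has $z<0$ immediately before. Thus the support lies in $\Omega$.

The polynomial $az^2-cz+b$ has roots $0<z_0<1<z_1$. Put $m=c-az_0=az_1>a$. At the equilibrium $e=(az_0,-z_0,z_0)$,

$$
A=\begin{pmatrix}0&-1&-1\\1&a&0\\z_0&0&-m\end{pmatrix},
$$

with characteristic polynomial

$$
\chi(\lambda)=\lambda(\lambda-a)(\lambda+m)+(\lambda+m)+z_0(\lambda-a).
$$

The matrix is invertible, since $\chi(0)=m-az_0>0$.

For either observable, $\Sigma$ is a half-plane through $e$, with normal row vector $\ell=\nabla f\,A$. The rows $\nabla f,\nabla f A,\nabla f A^2$ are

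$$
\begin{aligned}
f=x:&\quad(1,0,0),\ (0,-1,-1),\ (-1-z_0,-a,m),\\
f=y:&\quad(0,1,0),\ (1,a,0),\ (a,a^2-1,-1).
\end{aligned}
$$

They are independent in both cases, and hence so are $\ell,\ell A,\ell A^2$.

If (7) holds, then $\ell e^{rA}=k\ell$ for some $k$. Since $A$ commutes with $e^{rA}$, it follows that $e^{rA}=kI$. All eigenvalues of $A$ then have real part $\alpha=(a-m)/3$. One of them is real, so $\chi(\alpha)=0$.

However, $\alpha<0<\alpha+m$, and therefore

$$
\chi(\alpha)>\frac{a+2m}{3}-z_0\,\frac{2a+m}{3}>0.
$$

This contradiction proves (N), and Theorem 2 applies. ∎

### 3.2 Lorenz system

Consider

$$
\dot x=\sigma(y-x),\qquad \dot y=x(\rho-z)-y,\qquad \dot z=xy-\beta z,
$$

with $(\sigma,\rho,\beta)=(10,28,8/3)$. By Tucker's theorem [27], these equations have a singular-hyperbolic attractor $\Lambda$; see also [24, 25]. Its only equilibrium is the origin, and its physical measure is mixing [28].

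**Corollary 3.** *Let $f_0$ be any smooth observable, for example $f_0=x$. For almost every polynomial $\psi$ of degree at most $12$, Theorem 1 applies to $f_0+\psi$ on the classical Lorenz attractor. Its conclusions hold on a $C^1$-open and dense set of observables. In particular, $\mathcal P_\tau$ generates for the physical measure at every sufficiently small $\tau$.*

*Proof.* Conditions (H1), (H2) and (E) hold as in Corollary 1. We cannot assume (H3), because the two branches $\Gamma_\pm$ of the unstable manifold of the origin might be homoclinic. They are the only possible connecting orbits. Take $f$ as in Lemma 1. By Lemma 2, it suffices to verify (R1) and (R2) for a point $q$ on a homoclinic branch.

*Limiting directions.* At the origin, let $w_u$, $e_z$ and $w_{ss}$ be eigenvectors for $\lambda_u>0$, $-\beta$ and $\lambda_{ss}<-\beta$, respectively. Here $e_z=(0,0,1)$, and $w_u$ lies in the $(x,y)$-plane.

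The singular-hyperbolic splitting has a continuous center-unstable bundle that contains the flow direction [24]. At the origin this bundle is $\operatorname{span}(w_u,e_z)$. Hence every $(0,u)\in\widehat\Lambda$ has $u$ in this plane.

Next, $Z=z-x^2/(2\sigma)$ satisfies

$$
\dot Z=-\beta Z+\Big(1-\frac{\beta}{2\sigma}\Big)x^2\ge-\beta Z.
$$

On a bounded complete orbit, $e^{\beta t}Z$ is nondecreasing and tends to zero as $t\to-\infty$. Thus $z\ge Z\ge0$ on $\Lambda$. Near the origin, $\dot z=-\beta z+xy$, while $|v|$ is comparable to the distance from the origin. Consequently,

$$
u\in\operatorname{span}(w_u,e_z),\qquad u_z\le0
\qquad\text{whenever }(0,u)\in\widehat\Lambda.\tag{8}
$$

*Signs along the homoclinic orbit.* Put $k=\partial_zf(0)$, which is nonzero by Lemma 1(b). As $t\to+\infty$, the limiting velocity directions lie in the stable plane $\operatorname{span}(e_z,w_{ss})$. By (8), the only possibility is $-e_z$. Hence $g_q$ eventually has the sign of $-k$.

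As $t\to-\infty$, the velocities on the two branches approach opposite directions along $w_u$. The signs of $g$ on them are eventually constant and opposite, again by Lemma 1(b).

The signal $f(\phi_tq)$ is nonconstant and has the same limit at both ends. Its set of turning times is therefore finite and nonempty. This proves (R1).

*Compatibility.* Suppose that $G_{q',u}$ is compatible with $g_q$. If $q'$ is regular, Lemma 1(c), with the points exchanged, shows that it lies on a connecting orbit. It cannot lie on the other branch, because the signs differ as $t\to-\infty$. Thus $q'=\phi_sq$. A finite nonempty set of turning times is invariant under translation by $s$ only if $s=0$.

If $q'=0$, then (8) gives

$$
G_{0,u}(t)=k'e^{\lambda_ut}+k\,u_ze^{-\beta t}
$$

for some $k'$. Compatibility forces this function to change sign. Hence $u_z<0$, and $k'$ has the sign of $k$. For large positive $t$, the functions $G_{0,u}$ and $g_q$ then have opposite signs, a contradiction. This proves (R2). ∎

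### 3.3 Lü and Chen systems

The Lorenz, Lü and Chen systems belong to the family

$$
\dot x=a(y-x),\qquad \dot y=c_1x+c_2y-xz,\qquad \dot z=xy-bz.\tag{9}
$$

Their standard parameters are as follows.

| System | $a$ | $b$ | $c_1$ | $c_2$ |
|---|---|---|---|---|
| Lorenz | $10$ | $8/3$ | $28$ | $-1$ |
| Lü | $36$ | $3$ | $0$ | $20$ |
| Chen | $35$ | $3$ | $-7$ | $28$ |

The Lü equations as printed in [14] correspond to $(c_1,c_2)=(20,0)$, which the next result also covers.

**Corollary 4.** *Let $a,b>0$ and $c_1+c_2>0$ in (9). For $f=x$ and for $f=z$, identity (5) holds for every compactly supported ergodic measure.*

*Proof.* The cubic terms cancel in the derivative of $x^2+y^2+z^2$, so the flow is complete. Take $\Omega=\mathbb R^3$. The linearization at the origin has the blocks $-b$ and

$$
M=\begin{pmatrix}-a&a\\c_1&c_2\end{pmatrix}.
$$

Since $\det M=-a(c_1+c_2)<0$, the eigenvalues of $M$ are real and have opposite signs.

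For $f=x$, the section is the plane $x=y$. If (7) held, $(1,1)^{\mathsf T}$ would be an eigenvector of $e^{rM}$. The eigenvalues of $e^{rM}$ are distinct, so this vector would also be an eigenvector of $M$. But $M(1,1)^{\mathsf T}=(0,c_1+c_2)^{\mathsf T}$. Hence (N) holds.

For $f=z$, the section is the connected graph $z=xy/b$, and

$$
\dot g=\frac{d}{dt}(xy)-bg.
$$

Let $\lambda>0$ be the unstable eigenvalue of $M$, with eigenvector $w=(a,a+\lambda)$. Start on $\Sigma$ with $(x,y)=\epsilon w$. On any fixed interval $[0,r]$, we have $(x,y)(t)=\epsilon e^{\lambda t}w+O(\epsilon^2)$, with the same estimate for the time derivative. The value of $g$ at time $r$ is therefore

$$
2\lambda a(a+\lambda)\epsilon^2\int_0^r e^{-b(r-t)+2\lambda t}\,dt+O(\epsilon^3).
$$

This is nonzero for small $\epsilon\ne0$, so (N) holds again. Apply Theorem 2. ∎

The coordinate $z$ cannot distinguish points related by the symmetry $(x,y,z)\mapsto(-x,-y,z)$. Nevertheless, its rises and falls retain all the entropy in the limit.

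## 4. Conclusion

For hyperbolic sets and the classical Lorenz attractor, the ordinal pattern of length two is already a generating partition of the sampled flow, for typical observables and small ergodic sampling steps. Two symbols are the fewest possible for a nontrivial system. The orbit remains uniquely determined under the errors allowed in (1). The patterns used in [14] refine this partition, so in this setting they generate before any section is screened or any Koopman boundary is computed.

For the Rössler, Lorenz, Lü and Chen equations, the same code applied to an unperturbed coordinate recovers the KS entropy as the sampling step decreases. This holds for every compactly supported ergodic measure, on the explicit parameter ranges of Corollaries 2 and 4.

These results have three limits.

- The threshold $\tau_0$ comes from compactness and is not computed.
- The symbols are assigned per sample, so we do not obtain a minimal alphabet for the return map itself.
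- For unperturbed coordinates, and for the full Rössler, Lü and Chen attractors, we prove only the entropy limit (5). Exact generation at a fixed step in those cases is not established here, although Corollary 1 applies to their hyperbolic subsets without equilibria.

## Appendix A. Proof of Lemma 1

Let $\mathcal V$ be the space of polynomials of degree at most $4d$. We use two facts.

**Dimension count.** Let $W$ be a second-countable manifold with $\dim W<m$. Suppose that $\Phi:W\times\mathcal V\to\mathbb R^m$ is smooth and affine in $\psi$, with surjective linear part at every point of $W$. Then $\Phi(\cdot,\psi)$ has no zero for almost every $\psi$.

Indeed, $\Phi^{-1}(0)$ is a manifold of dimension less than $\dim\mathcal V$, so its projection to $\mathcal V$ is null.

**Interpolation.** At distinct regular points $q_1,\dots,q_m$, with $m\le4d$, the numbers $v(q_i)\cdot\nabla\psi(q_i)$ can be prescribed freely.

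To see this, choose a linear form $\ell$ that separates the $q_i$ and satisfies $\ell(v(q_i))\ne0$. Take $\psi=P\circ\ell$, with $P'$ given by Lagrange interpolation.

*Proof of (a).* At a regular point $q$, choose $\ell$ with $\ell(v(q))\ne0$. Along the orbit of $q$, the polynomial $(\ell(\cdot)-\ell(q))^j$ vanishes to order exactly $j$ at time zero. Using $j=1,\dots,d+1$, we can prescribe

$$
g_q(0),\ g_q'(0),\ \dots,\ g_q^{(d)}(0)
$$

freely. These are $d+1$ quantities, while $q$ has $d$ coordinates. For almost every $\psi$, they never vanish simultaneously. All zeros along regular orbits thus have finite order and are isolated.

*Proof of (b).* The condition fails only on finitely many affine hyperplanes in $\mathcal V$.

*Proof of (c).* Suppose that a regular $q\in\Lambda$ has finitely many turning times. Then $f(\phi_tq)$ is monotone for large $|t|$, so $f$ is constant on each of the two limit sets of $q$. These sets are invariant, and by (a) they consist of equilibria. They are also connected, so (H2) makes each a single point. Thus $q$ lies on a connecting orbit. This proves the first assertion.

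For almost every $\psi$, interpolation and the dimension count exclude all of the following configurations. In each row, $g$ is required to vanish at the listed points, which are distinct and regular.

| | Points | Parameters | Equations |
|---|---|---|---|
| I | $\phi_{t_i}q,\ \phi_{t_i}q'$, for $1\le i\le2d$, with $t_1=0$ | $4d-1$ | $4d$ |
| II | $\phi_{js}q$, for $0\le j\le d+1$ | $d+1$ | $d+2$ |
| III | $q,\ q',\ \phi_tq,\ \phi_tq'$, with $q,q'$ on two fixed, possibly equal, periodic orbits | $3$ | $4$ |

By (H1), row III involves only countably many pairs of orbits.

Now suppose that $q\ne q'$ are regular points of $\Lambda$, that $q$ is not on a connecting orbit, and that $g_q,g_{q'}$ are compatible. The two points have the same infinite set of turning times, with maxima matched to maxima. Translate time so that $0$ is one of these turning times.

If both points are nonperiodic and lie on different orbits, any $2d$ turning times, including $0$, give configuration I.

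If they lie on the same nonperiodic orbit, their common set of turning times is invariant under a nonzero translation $s$. The same is true if exactly one of them is periodic. In either case, the nonperiodic point gives configuration II.

If both are periodic, let $t$ be the next turning time after $0$. One of these two times is a maximum and the other a minimum. The points $q,q',\phi_tq,\phi_tq'$ are therefore distinct, and give configuration III.

Every case is excluded, so $q=q'$. ∎
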